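# From Innermost to Full Almost-Sure Termination of Probabilistic Overlay Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Innermost and full almost-sure termination (AST) are known to coincide for probabilistic term rewrite systems that are linear and non-overlapping. Kassing, Frohn, and Giesl asked whether this extends to linear locally confluent overlay systems. We show that it does for their notion of local confluence, which compares multi-distributions, and that neither left- nor right-linearity can be dropped. If one compares ordinary distributions instead, it fails even for confluent systems. For strong AST, confluence does suffice, and we identify the weakest hypothesis that is stable under adding orthogonal rules. We also obtain a critical pair criterion that strictly generalizes the known theorem.

## 1 Introduction

Proving termination of a term rewrite system (TRS) is often easier if only innermost evaluation has to be considered. Hence, one looks for classes of TRSs where innermost termination implies termination. The classical result is due to Gramlich [6], who proved this implication for all locally confluent overlay systems.

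For *probabilistic* TRSs (PTRSs) [1,3], one distinguishes *almost-sure termination* (AST), *positive* AST (PAST), and *strong* AST (SAST). Here too, techniques like dependency pairs are most powerful for innermost evaluation [8,9]. Kassing, Frohn, and Giesl [7] showed that the innermost and the full versions of all three properties agree for linear non-overlapping PTRSs. The journal version [9] treats expected complexity under the same hypotheses.

These results exclude any choice between rules. In [7, Sect. 4.1], it is left open whether locally confluent overlay systems can be allowed. Two obstacles are named there: minimal non-terminating evaluations need not exist, and no suitable form of Newman's Lemma is available. To our knowledge, the question has remained open.

We answer it for both natural meanings of local confluence. In [7], joining requires equal *multi-distributions*. In the work of Díaz-Caro and Martínez [4], to which [7] refers, equal *distributions* are enough. Our results are as follows.

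- With the definition of [7], the answer is **yes** for AST and SAST. It is also yes for PAST if some symbol has arity at least 2 (Thm. 15). Left-linearity, right-linearity, and the arity condition are all needed.
- With the definition of [4], the answer is **no** for all three properties. For AST it is no even for confluent systems (Counterex. 6 and 13).
- For SAST, it suffices that innermost evaluation has a unique result distribution (Thm. 10). This is also necessary if the equivalence is to survive the addition of orthogonal rules (Thm. 12).
- A condition on critical pairs suffices as well (Thm. 19). It holds vacuously for non-overlapping systems, so it contains the theorem of [7].

Our main tool is to attach weights to rewrite steps. Measured steps were used by van Oostrom and Toyama [11] to generalize Newman's random descent [10], and Faggian [5] adapted random descent to probabilistic rewriting. Faggian also showed that a limit version of Newman's Lemma fails, while the version in [4] requires all evaluations to be finite. Our version (Lemma 14) allows infinite evaluations. For non-probabilistic simulations of arbitrary steps by innermost ones, see [12,13].

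Sect. 2 and 3 fix the terminology. Sect. 4 gives semantic criteria, and Sect. 5 derives local ones. Proofs that are omitted or sketched there are given in full in App. A (for AST) and App. B (for PAST and SAST).

## 2 Preliminaries

We use the standard notions of term rewriting [2]. Signatures $\Sigma$ and sets of rules may be infinite. A substitution is *normal* if it maps all variables to normal forms. A redex is *innermost* if its proper subterms are normal forms. The root symbols of left-hand sides are *defined*, and a *constructor term* contains no defined symbol.

A system is *linear* if no variable occurs twice in a left-hand side or twice in a right-hand side. It is an *overlay system* if no proper non-variable subterm of a left-hand side unifies with a renamed left-hand side. It is *non-overlapping* if, in addition, the renamed left-hand sides of different rules never unify. We use the overlay property in the following form.

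> **(OS)** Every redex strictly below the root of a redex $\ell\sigma$ lies within $x\sigma$ for a variable $x$ of $\ell$. In particular, $\ell\tau$ is innermost if $\tau$ is normal.

**Theorem 1 (From Innermost to Full Termination [6]).** *A locally confluent overlay TRS is terminating iff it is innermost terminating.*

## 3 Probabilistic Term Rewriting

A *multi-distribution* is a finite multiset $\{p_1:t_1,\dots,p_k:t_k\}$ with $p_j>0$ and $\sum_j p_j=1$. A PTRS $\mathcal S$ consists of rules $\rho=\ell\to\{p_1:r_1,\dots,p_k:r_k\}$, where $\ell$ is not a variable and contains all variables of the $r_j$. We call $(\rho,j)$ a *branch*, and we abbreviate $\ell\to\{1:r\}$ by $\ell\to r$. The notions of Sect. 2 carry over, with every $r_j$ counting as a right-hand side.

A *step* has the form $C[\ell\sigma]\to\{p_j:C[r_j\sigma]\}_j$. A *path* is a sequence of consecutive steps with one branch selected in each step. Its *probability* is the product of the selected $p_j$. We define termination via trees, as in the appendices of [7].

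**Definition 2 (RST, AST, PAST, SAST).** In a *rewrite sequence tree* (RST) $\mathfrak T$, every node $v$ carries a term $t_v$. Every inner node also carries a step from $t_v$ and has one child for each branch of that step. Let $p_v$ be the probability of the path from the root to $v$, and let

$$|\mathfrak T|=\sum_{v\text{ leaf}}p_v,\qquad \operatorname{edl}(\mathfrak T)=\sum_{v\text{ inner}}p_v .$$

The tree is *fully evaluated* if all its leaves carry normal forms. Let $\operatorname{edh}_f(t)$ be the supremum of $\operatorname{edl}(\mathfrak T)$ over all RSTs from $t$. Then $\mathcal S$ is

- *fAST* if $|\mathfrak T|=1$ for all RSTs,
- *fPAST* if $\operatorname{edl}(\mathfrak T)<\infty$ for all RSTs,
- *fSAST* if $\operatorname{edh}_f(t)<\infty$ for all terms $t$.

Restricting to innermost steps yields $\operatorname{edh}_i$, *iAST*, *iPAST*, and *iSAST*.

SAST implies PAST, which implies AST, and each full property implies its innermost version. Every RST can be extended to a fully evaluated one by innermost steps. An RST determines a random path, which is finite with probability $|\mathfrak T|$. We write $F_n$ for the set of its nodes of depth $n$ together with its leaves of smaller depth.

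**Theorem 3 (Non-Overlapping PTRSs [7,9]).** *For linear non-overlapping PTRSs, we have fAST $\Leftrightarrow$ iAST, fPAST $\Leftrightarrow$ iPAST, and fSAST $\Leftrightarrow$ iSAST.*

Write $\mu\rightrightarrows\nu$ if the multi-distribution $\nu$ results from $\mu$ by one step in every reducible element, where normal forms are kept. For finitely supported distributions, write $\mu\twoheadrightarrow\nu$ if $\nu$ is obtained by representing $\mu$ as a multi-distribution, rewriting some of its elements, and merging equal terms.

**Definition 4 (Confluence).** A PTRS is *locally confluent* [7] if $\mu_1\leftleftarrows\mu\rightrightarrows\mu_2$ implies that $\mu_1$ and $\mu_2$ have a common $\rightrightarrows^*$-reduct. It is *distribution confluent* [4] if $\twoheadrightarrow$ is confluent. It is *locally distribution confluent* if the results of any two steps from the same term have a common $\twoheadrightarrow^*$-reduct.

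To verify our examples, we use two standard arguments (cf. [8] for the first).

**Lemma 5 (Proving iAST).**

(a) *A PTRS is iAST if $|\mathfrak T|=1$ for all innermost RSTs from terms whose proper subterms are normal forms.*

(b) *Let $X$ be a set of terms that is closed under innermost steps, and let no such step increase the expected value of $\Phi:X\to\mathbb R_{\ge0}$. Suppose that the innermost steps with certain rules change $\Phi$ by at least $\frac12$ in every branch, and that the other rules applicable in $X$ admit no infinite path. Then $|\mathfrak T|=1$ for all innermost RSTs from terms in $X$.*

## 4 Relating Innermost and Full Rewriting for Overlay Systems

### 4.1 From iAST to fAST

In full rewriting, the choice of a rule for an inner redex can be postponed until an outer coin has been tossed. This can destroy AST even if the choice has no effect on the distribution of results.

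**Counterexample 6 (Distribution Confluence Does Not Suffice).** Let $\mathcal S_1$ be the linear overlay system with the following rules for $i\in\{0,1\}$:

$$\begin{aligned}
\mathsf g&\to\mathsf f(\mathsf a) & \mathsf a&\to\{\tfrac12:i,\ \tfrac12:\mathsf c_{1-i}(\mathsf g)\} & \mathsf f_i(i)&\to\mathsf g\\
\mathsf g&\to\bot & \mathsf f(x)&\to\{\tfrac12:\mathsf f_0(x),\ \tfrac12:\mathsf f_1(x)\} & \mathsf f_i(1-i)&\to\bot\\
&& \mathsf c_i(\bot)&\to i
\end{aligned}$$

*It is not fAST.* Rewrite $\mathsf g$ to $\mathsf f(\mathsf a)$ and then apply the $\mathsf f$-rule. In $\mathsf f_i(\mathsf a)$, use the $i$-th $\mathsf a$-rule. This yields $\mathsf f_i(i)$, which rewrites to $\mathsf g$, or $\mathsf f_i(\mathsf c_{1-i}(\mathsf g))$. So every branch contains $\mathsf g$ again, and repeating the process gives an RST without leaves.

*It is iAST.* Apply Lemma 5 to the set $X$ of terms in which $\mathsf f_0$ and $\mathsf f_1$ have only normal arguments. Let $\Phi$ count $1$ for each occurrence of $\mathsf g$, $\mathsf f_0(0)$, or $\mathsf f_1(1)$, and $\frac12$ for each $\mathsf a$ or $\mathsf f$. No innermost step increases $\Phi$ in expectation. The rules for $\mathsf a$ and $\mathsf f$ change it by $\pm\frac12$, and the other rules terminate.

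*It is distribution confluent.* Evaluate $t$ innermost, using $\mathsf g\to\bot$ and the first $\mathsf a$-rule. This gives a finite tree, with a distribution $N(t)$ of normal forms. We have $N(C[s])=\mathbb E\,N(C[U])$ for $U\sim N(s)$. Both $\mathsf a$-rules lead to the uniform distribution on $\{0,1\}$, and both $\mathsf g$-rules lead to $\bot$. So every rule preserves $N$ when instantiated with normal forms. By the formula for contexts, every step preserves $N$. Hence, all $\twoheadrightarrow^*$-reducts of a distribution $\mu$ reduce to $N(\mu)$.

In $\mathcal S_1$, the choice of the $\mathsf a$-rule determines *which* result requires a recursive call. So we have to record the cost of a result along with the result.

**Definition 7 (Weighting, Determinacy).** A *weighting* $w$ assigns a real number $w(\rho,j)\geq0$ to each branch. The weight of a path is the sum of the weights of its branches, and $w_v$ is the weight of the path to a node $v$. The weighting is *proper* if every infinite sequence of branches with finite total weight has a positive product of probabilities. The *$w$-outcome* of an RST is the measure

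$$\operatorname{out}_w(\mathfrak T)=\sum_{v\text{ leaf}}p_v\,\delta_{(t_v,\,w_v)},$$

where $\delta$ denotes a Dirac measure. A PTRS is *$w$-determinate* if all fully evaluated innermost RSTs from the same term have the same $w$-outcome. It is *determinate* if this holds for $w=0$.

Thus, determinacy means that innermost evaluation has a unique result distribution. It follows from $w$-determinacy for any $w$. Two important proper weightings are

$$w_1(\rho,j)=1\qquad\text{and}\qquad w_{\log}(\rho,j)=-\ln p_j .$$

The $w_{\log}$-outcome of a tree encodes exactly the multiset of its leaves $(p_v:t_v)$. For a finite PTRS, $w$ is proper iff all branches with probability below $1$ have positive weight.

The next lemma replaces the minimality argument behind Thm. 1. It needs no confluence, because the outer coin tosses are fixed along a single path.

**Lemma 8 (Single Paths).** *Let $\mathcal S$ be a linear overlay system. If there is an infinite path of probability $q\ge0$ from $t$, then there is an infinite innermost RST $\mathfrak T$ from $t$ with $|\mathfrak T|\le1-q$. In particular, if $\mathcal S$ is iAST and $w$ is proper, then no infinite path has finite weight.*

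**Theorem 9 (From iAST to fAST).** *If a linear overlay system is $w$-determinate for a proper weighting $w$, then*

$$\text{fAST}\iff\text{iAST}.$$

*Proof Sketch.* We show that the total weight of any evaluation is stochastically dominated by the weight of innermost evaluation. Hence it is almost surely finite, and by Lemma 8 so is the evaluation. ∎

### 4.2 From iPAST/iSAST to fPAST/fSAST

For expected lengths, the correlation between result and cost is harmless. So plain determinacy suffices.

**Theorem 10 (From iPAST/iSAST to fPAST/fSAST).** *Let $\mathcal S$ be a determinate linear overlay system.*

(a) *If $\mathcal S$ is iAST, then $\operatorname{edh}_f(t)=\operatorname{edh}_i(t)$ for all $t$. Hence, fSAST $\Leftrightarrow$ iSAST.*

(b) *If $\Sigma$ has a symbol of arity at least 2, or if $\mathcal S$ is $w_1$-determinate, then fPAST $\Leftrightarrow$ iPAST.*

**Corollary 11 (Confluent Overlay Systems).** *For distribution confluent linear overlay systems, fSAST $\Leftrightarrow$ iSAST. If $\Sigma$ has a symbol of arity at least 2, then also fPAST $\Leftrightarrow$ iPAST.*

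Together with Counterex. 6, this separates AST from PAST and SAST. Next, we show that determinacy is the right hypothesis. An *orthogonal extension* of $\mathcal S$ enlarges the signature and adds linear rules with fresh root symbols, without creating any new overlap.

**Theorem 12 (Determinacy Is Necessary).** *For a linear overlay system $\mathcal S$ that is iSAST, the following are equivalent.*

1. *$\mathcal S$ is determinate.*
2. *Every orthogonal extension of $\mathcal S$ that is iSAST is fSAST.*
3. *Every orthogonal extension of $\mathcal S$ that is iSAST is fAST.*

*Proof Sketch.* If a term has two result distributions, we add rules that bet on a random guess about its result. Innermost evaluation wins with probability at most $\frac12$. Full evaluation sees the guess first and does better. We use this gap to drive a branching process. ∎

**Counterexample 13 (Local Distribution Confluence Does Not Suffice).** This example is in the spirit of Faggian's counterexample to Newman's Lemma [5]. Let $\mathcal S_2$ have the rules

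$$\rho_i=\mathsf a\to\{\tfrac13:\mathsf a,\ \tfrac13:\mathsf a,\ \tfrac13:i\}\qquad(i\in\{0,1\}).$$

It is iSAST with $\operatorname{edh}_i(\mathsf a)=3$. It is not determinate, since using only $\rho_i$ yields $i$ almost surely.

However, its overlap can be joined. After $\rho_0$, apply $\rho_1$ to both copies of $\mathsf a$ and then to all four. After $\rho_1$, apply $\rho_0$ to both copies, and then $\rho_0$ to three copies and $\rho_1$ to the fourth. In both cases, $\mathsf a$, $0$, and $1$ get the probabilities $\frac8{27}$, $\frac9{27}$, and $\frac{10}{27}$.

By Thm. 12, some orthogonal extension of $\mathcal S_2$ is iSAST but not fAST. This extension is still locally distribution confluent. It has no further overlap, and by linearity and (OS), steps at different positions can be joined as distributions.

## 5 Improving Applicability

We now derive determinacy from local conditions. Fix a class of *admissible* steps that contains all innermost steps. Two admissible steps from the same term are *$w$-joinable* if they are the first steps of finite RSTs that use only admissible steps and have the same $w$-outcome.

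**Lemma 14 (Weighted Newman's Lemma).** *Suppose that no infinite path has finite weight. Suppose also that any two admissible steps from the same term are connected by a finite chain of admissible steps in which neighbors are $w$-joinable. Then all fully evaluated admissible RSTs from the same term have the same $w$-outcome. In particular, the PTRS is $w$-determinate.*

### 5.1 Locally Confluent Overlay Systems

The following theorem answers the question of [7].

**Theorem 15 (Locally Confluent Overlay Systems).** *If $\mathcal S$ is a linear locally confluent overlay system, then*

$$\text{fAST}\iff\text{iAST}\qquad\text{and}\qquad\text{fSAST}\iff\text{iSAST}.$$

*If $\Sigma$ has a symbol of arity at least 2, then also fPAST $\Leftrightarrow$ iPAST.*

*Proof.* All six properties imply iAST, so assume that $\mathcal S$ is iAST. By Lemma 8, no infinite path has finite $w_{\log}$-weight.

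Let all steps be admissible. By local confluence for $\mu=\{1:s\}$, any two steps from $s$ start finite RSTs with the same multiset of leaves. So they are $w_{\log}$-joinable. By Lemma 14, $\mathcal S$ is $w_{\log}$-determinate, and Thm. 9 and 10 apply. ∎

The overlay property is needed already for the TRS $\{\mathsf a\to\mathsf b,\ \mathsf f(\mathsf a)\to\mathsf f(\mathsf a)\}$. Since Thm. 1 does not mention linearity, one might hope to remove it from Thm. 15. This is impossible. The following two systems build on the non-left-linear counterexample of [7] and on Toyama's use of duplication [14].

**Counterexample 16 (Linearity Cannot Be Removed).** Let

$$Z=\{\mathsf a,0,1\}\cup\{\mathsf h_i(j)\mid i,j\in\{0,1\}\}.$$

Take a constant $\mathsf v_z$ for each $z\in Z$, and let $A=\{\frac12:\mathsf v_{\mathsf a},\frac12:\mathsf a\}$. Below, $z$ ranges over $Z$ and $i$ over $\{0,1\}$. Both systems contain the rules

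$$\mathsf a\to\{\tfrac12:0,\ \tfrac12:1\},\qquad \mathsf v_z\to z,\qquad \mathsf k(x,y)\to A .$$

The right-linear overlay system $\mathcal S_3$ also contains

$$\mathsf v_z\to\mathsf k(\mathsf a,\mathsf a),\qquad \mathsf k(x,x)\to\mathsf v_z .$$

The left-linear overlay system $\mathcal S_4$ instead contains

$$\begin{aligned}
\mathsf v_z&\to\mathsf d(\mathsf g),& \mathsf d(x)&\to\mathsf k(x,x),& \mathsf k(\mathsf h_0(x),\mathsf h_1(y))&\to\mathsf v_z,\\
\mathsf g&\to\mathsf g_i,& \mathsf g_i&\to\mathsf h_i(\mathsf a),& \mathsf g_i&\to\{\tfrac12:\mathsf v_{\mathsf a},\ \tfrac12:\mathsf h_i(0)\}.
\end{aligned}$$

*Neither is fAST.* Each $\mathsf v_z$ reaches each $\mathsf v_{z'}$ by a non-empty path of probability $1$. In $\mathcal S_4$, this path leads through $\mathsf k(\mathsf g,\mathsf g)$ and $\mathsf k(\mathsf h_0(\mathsf a),\mathsf h_1(\mathsf a))$.

*Both are iAST.* We use Lemma 5(a). In $\mathcal S_3$, the two arguments of $\mathsf k(\mathsf a,\mathsf a)$ evaluate to different results with probability $\frac12$. Then only $\mathsf k(x,y)\to A$ applies. So the loop is left with probability at least $\frac14$ in each round.

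In $\mathcal S_4$, after at most one step we are in the set $X$ of terms where $\mathsf k$ only occurs as $\mathsf k(u,u)$ with normal $u$. Let $\Phi$ count $1$ for each $\mathsf v_z$ and $\frac12$ for each $\mathsf g,\mathsf g_i,\mathsf d,\mathsf k$. No innermost step increases $\Phi$ in expectation. The probabilistic rules for $\mathsf k$ and $\mathsf g_i$ change it by $\pm\frac12$, and the other applicable rules are not recursive. So Lemma 5(b) applies.

*Both are locally confluent.* Say that $\mu$ *reaches* $\nu$ if $\nu$ is the multiset of leaves of finite trees grown from the elements of $\mu$. Then:

- Each $\mathsf v_z$ reaches each element of $Z$.
- Every term with root $\mathsf k$, $\mathsf d$, or $\mathsf v_z$ reaches $A$.
- Consequently, both $A$ and $\frac12A\cup\frac12A$ reach $\{\frac14:0,\frac14:1,\frac14:\mathsf a,\frac14:\mathsf a\}$.

Consider two different steps from one term. Parallel steps commute. If the outer or common redex has the root $\mathsf k$ or $\mathsf d$, then each side reaches $A$ or $\frac12A\cup\frac12A$ at that position. Otherwise, both steps rewrite the same constant:

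- For $\mathsf v_z$, both sides reach $z$.
- For $\mathsf g$, both sides reach $\{\frac12:\mathsf h_0(0),\frac12:\mathsf h_1(0)\}$.
- For $\mathsf g_i$, both sides reach $\{\frac12:\mathsf h_i(0),\frac12:\mathsf h_i(1)\}$.

Finally, every term has a finite fully evaluated RST. So each join can be continued to a common multi-distribution of normal forms. Since $\rightrightarrows$ keeps normal forms, joining element by element gives local confluence.

**Counterexample 17 (The Arity Condition Cannot Be Removed).** Let $\nu=\{\frac12:\mathsf e(x),\frac12:\mathsf s(x)\}$. Let $\mathcal S_5$ be the linear overlay system with the following rules for $k\in\mathbb N$:

$$\mathsf a\to\mathsf c_k,\quad \mathsf c_{k+1}\to\mathsf c_k,\quad \mathsf e(x)\to\nu,\quad \mathsf e(x)\to\mathsf e'(x),\quad \mathsf e'(x)\to\nu .$$

An innermost RST first normalizes the bottom of the term by finitely many steps of probability $1$. Afterwards, each $\mathsf e$ or $\mathsf e'$ costs at most four steps in expectation. So $\mathcal S_5$ is iPAST.

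It is not fPAST. Rewrite $\mathsf e(\mathsf a)$ at the root, and if $\mathsf s(\mathsf a)$ appears after $n$ steps, continue with $\mathsf a\to\mathsf c_{2^n}$.

For local confluence, note that steps at different positions commute. The overlaps are joined by $\mathsf c_k\to^*\mathsf c_0$ and $\mathsf e'(x)\to\nu$. So if $\mu_1\leftleftarrows\mu\rightrightarrows\mu_2$, we can grow finite trees from $\mu_1$ and $\mu_2$ with the same multiset of leaves. Extend them equally until $\mathsf e$ is the only defined symbol in the leaves, and let $D$ bound their depths.

From each leaf, perform $D$ rounds. A round rewrites the outermost $\mathsf e$, if there is one, to $\nu$. For a leaf of depth $d$, take the detour via $\mathsf e'$ in the first $D-d$ rounds. Now every branch has length exactly $2D$ or ends earlier in a normal form. Hence, $\mu_1$ and $\mu_2$ have a common $\rightrightarrows^{2D}$-reduct.

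### 5.2 A Criterion on Critical Pairs

Thm. 15 does not contain Thm. 3, because erasing rules can destroy local confluence. For example, with $\mathsf f(x)\to\bot$ and $\mathsf a\to\{\frac12:0,\frac12:1\}$, the term $\mathsf f(\mathsf a)$ yields both $\{1:\bot\}$ and $\{\frac12:\bot,\frac12:\bot\}$. The following criterion only inspects overlaps and has no such problem. A rule *erases* a variable of its left-hand side if the variable is missing in some $r_j$.

**Definition 18 (Safe Joinability).** Let two different rules have renamed left-hand sides $\ell,\ell'$ with a most general unifier $\theta$. This *critical pair* is *safely $w$-joinable* if the two root steps from $\ell\theta$ start finite RSTs with the same $w$-outcome, such that all later steps instantiate erased variables by constructor terms.

**Theorem 19 (Joinable Critical Pairs).** *Let $\mathcal S$ be a linear overlay system and let $w$ be proper. If all critical pairs are safely $w$-joinable, then*

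$$\text{fAST}\iff\text{iAST}\qquad\text{and}\qquad\text{fSAST}\iff\text{iSAST}.$$

*If $w=w_1$ or $\Sigma$ has a symbol of arity at least 2, then also fPAST $\Leftrightarrow$ iPAST.*

Thm. 3 is the special case where there are no critical pairs and $w=w_1$.

**Example 20.** The following system interleaves two symmetric random walks in an arbitrary order and has overlapping rules for addition:

$$\begin{aligned}
\mathsf r(\mathsf s(x),y)&\to\{\tfrac12:\mathsf r(x,y),\ \tfrac12:\mathsf r(\mathsf s(\mathsf s(x)),y)\} & \mathsf{add}(0,y)&\to y\\
\mathsf r(x,\mathsf s(y))&\to\{\tfrac12:\mathsf r(x,y),\ \tfrac12:\mathsf r(x,\mathsf s(\mathsf s(y)))\} & \mathsf{add}(x,0)&\to x\\
\mathsf{add}(\mathsf s(x),y)&\to\mathsf s(\mathsf{add}(x,y)) & \mathsf{first}(x,y)&\to x\\
\mathsf{add}(x,\mathsf s(y))&\to\mathsf s(\mathsf{add}(x,y))
\end{aligned}$$

It is overlapping, and due to the $\mathsf{first}$-rule it is not locally confluent. The critical pair at $\mathsf r(\mathsf s(x),\mathsf s(y))$ is joined by applying the respective other rule in both branches. The critical pairs of $\mathsf{add}$ are joined by non-erasing steps of probability $1$. So all critical pairs are safely $w_{\log}$-joinable.

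The system is iAST by Lemma 5, where $\Phi$ counts the $\mathsf s$-symbols in terms $\mathsf r(u,u')$ with normal arguments. Hence it is fAST, although it is not iPAST.

**Counterexample 21 (Safety Cannot Be Removed).** In $\mathcal S_1$, delete $\mathsf g\to\bot$ and replace $\mathsf c_i(\bot)\to i$ by $\mathsf c_i(x)\to i$. The arguments of Counterex. 6 show that the result is iAST but not fAST. Both sides of its only critical pair reach the multi-distribution $\{\frac12:0,\frac12:1\}$, but they do so by erasing $\mathsf g$.

## 6 Conclusion

The table shows whether the innermost property implies the full one for linear overlay systems. Entries marked $*$ assume a symbol of arity at least 2.

| Additional hypothesis | AST | PAST | SAST |
|---|---|---|---|
| non-overlapping [7,9] | yes | yes | yes |
| critical pairs safely $w$-joinable, $w$ proper | yes | yes$^*$ | yes |
| locally confluent | yes | yes$^*$ | yes |
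| distribution confluent | no | yes$^*$ | yes |
| locally distribution confluent | no | no | no |

The system in Counterex. 17 is infinite. We have not decided whether the arity condition in Thm. 15 is also needed for finite PTRSs. We have not implemented our criteria.

## Appendix A: Proofs

**Proof of Lemma 5.** (a) We use induction on the start term $f(t_1,\dots,t_n)$. Before the first root step, every step is an innermost step in one argument. Let the branch of the $k$-th step in argument $i$ be selected by a uniform random number $X_{i,k}$, where these numbers are independent.

If the numbers for all other arguments are fixed, the steps in argument $i$ follow an innermost RST from $t_i$. By the induction hypothesis and Fubini's theorem, there are almost surely only finitely many such steps. So the random path almost surely ends or arrives at a root step. There, all proper subterms are normal forms, and the assumption applies.

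(b) Along the random path, $\Phi$ is a non-negative supermartingale, so it converges almost surely. Hence, the distinguished rules are almost surely used only finitely often. After their last use, the path cannot continue forever. ∎

**Proof of Lemma 8.** Let $P$ be an infinite path of probability $q$ from a term $s$. Choose an innermost redex occurrence in $s$ and follow it along $P$ until it is contracted or erased.

No step takes place strictly below this occurrence, and a parallel step leaves it in place. For a step strictly above it, (OS) shows that it lies within the instance of a variable. This variable occurs once in the left-hand side and at most once in the selected right-hand side. So the occurrence is moved unchanged or erased, and it is never copied. By left-linearity, all these steps remain possible if we replace the occurrence by any other term.

- Suppose that $P$ eventually contracts the occurrence, with branch $(\rho,j)$. Then apply $\rho$ to it in $s$. From the $j$-th result, the remaining steps of $P$ form an infinite path of probability $q/p_j$.
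- Otherwise, apply any matching rule to it in $s$. From each result, the steps of $P$ form an infinite path of probability $q$.

In both cases we obtain an innermost step $s\to\{p_j:s_j\}_j$ and a non-empty set $J$ of indices. For $j\in J$ there is an infinite path from $s_j$ with some probability $q_j$, and $\sum_{j\in J}p_jq_j=q$.

Starting from $t$, repeat this construction at the children in $J$, and make the other children leaves. At every depth, the resulting innermost RST has inner nodes, and these satisfy $\sum_v p_vq_v=q$. Their total probability is therefore at least $q$. So the tree is infinite, and its leaves have total probability at most $1-q$. ∎

**Proof of Theorem 9.** Let $\mathcal S$ be iAST. Let $O(t)$ be the common $w$-outcome of the fully evaluated innermost RSTs from $t$. This is a probability measure. For $b\in\mathbb R$, let $D_b(t)$ be the $O(t)$-probability of a weight at most $b$. Then $D_b(t)$ is monotone in $b$, vanishes for $b<0$, and tends to $1$ as $b\to\infty$.

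Consider any step $C[\ell\sigma]\to\{p_j:C[r_j\sigma]\}_j$, and let $\omega_j$ be the weights of its branches. For the variables $x$ of $\ell$, let $(x\tau,A_x)$ be independent random pairs with distributions $O(x\sigma)$. So $\tau$ is a random normal substitution. For $r\in\{\ell,r_1,\dots,r_k\}$, let $A(r)$ be the sum of the $A_x$ over the variables of $r$.

Since $r$ is linear, one innermost evaluation of $C[r\sigma]$ normalizes the subterms $x\sigma$ one after another and then continues with $C[r\tau]$. By $w$-determinacy,

$$D_b(C[r\sigma])=\mathbb E\,D_{b-A(r)}(C[r\tau]).$$

By (OS), $\ell\tau$ is an innermost redex, so an innermost evaluation of $C[\ell\tau]$ may start with the given rule. Using $w$-determinacy again, and then $A(\ell)\ge A(r_j)$, we get

$$\begin{aligned}
D_b(C[\ell\sigma])&=\sum_jp_j\,\mathbb E\,D_{b-A(\ell)-\omega_j}(C[r_j\tau])\\
&\le\sum_jp_j\,\mathbb E\,D_{b-\omega_j-A(r_j)}(C[r_j\tau])
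=\sum_jp_j\,D_{b-\omega_j}(C[r_j\sigma]).
\end{aligned}$$

Now let $\mathfrak T$ be any RST from $t$. By induction on $n$,

$$D_b(t)\le\sum_{v\in F_n}p_v\,D_{b-w_v}(t_v)\le\sum_{v\in F_n,\ w_v\le b}p_v .$$

Letting $n\to\infty$ shows that the random path of $\mathfrak T$ has total weight at most $b$ with probability at least $D_b(t)$. Letting $b\to\infty$ shows that its weight is almost surely finite. By Lemma 8, all paths of finite weight are finite. Hence $|\mathfrak T|=1$. ∎

**Proof of Lemma 14.** For $b,b'\ge0$, write $(t,b)\succ(t',b')$ if a non-empty finite path of weight $b-b'$ leads from $t$ to $t'$. This relation is well founded, since an infinite descending chain would give an infinite path of finite weight.

We prove the following by induction on $(t,b)$. For all fully evaluated admissible RSTs $\mathfrak T$ from $t$, the restriction of $\operatorname{out}_w(\mathfrak T)$ to weights at most $b$ is the same measure $O_b(t)$. We set $O_b(t)=0$ for $b<0$, and we write $O^{+a}$ for the measure $O$ with all weights shifted by $a$.

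The claim is clear if $t$ is a normal form. Otherwise, let $\alpha$ be the first step of $\mathfrak T$. By the induction hypothesis for the children of the root, the restricted outcome of $\mathfrak T$ depends only on $\alpha$. Call it $M_\alpha$.

Let $\mathfrak U$ be any finite admissible RST that starts with $\alpha$. Extend it to a fully evaluated tree by innermost steps. The induction hypothesis for the leaves of $\mathfrak U$ gives

$$M_\alpha=\sum_{v\text{ leaf of }\mathfrak U}p_v\,O_{b-w_v}(t_v)^{+w_v}.$$

The right-hand side depends only on $\operatorname{out}_w(\mathfrak U)$. So $M_\alpha=M_\beta$ whenever $\alpha$ and $\beta$ are $w$-joinable. By the assumption on chains, $M_\alpha$ does not depend on $\alpha$. This proves the claim. Since $b$ is arbitrary, the lemma follows. ∎

**Proof of Theorem 19.** Assume that $\mathcal S$ is iAST. By Thm. 9 and 10, it suffices to prove $w$-determinacy. By Lemma 8, no infinite path has finite weight. Call a step admissible if it instantiates all erased variables by normal forms. This includes all innermost steps. We verify the chain condition of Lemma 14 in three cases.

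*Two innermost steps at different positions.* The positions are parallel. Performing both steps in either order gives the same $w$-outcome.

*Two different innermost steps at the same position.* The redex is $\ell\theta\tau$ for a critical pair and a normal substitution $\tau$. Instantiate the trees of Def. 18 by $\tau$ and put them into the surrounding context. Their $w$-outcomes remain equal. All their steps are admissible, because normal instances of constructor terms are normal forms.

*An admissible step $\alpha$ that is not innermost.* Choose an innermost step $\beta$ strictly below its redex $\ell\sigma$. By (OS), $\beta$ takes place within some $x\sigma$. As $x\sigma$ is reducible, $x$ is not erased. By linearity, $x$ occurs exactly once in $\ell$ and in every $r_j$.

Thus, we can perform $\beta$ in every branch of $\alpha$, and we can perform the rule of $\alpha$ in every branch of $\beta$. These steps are admissible, since the instances of the erased variables are unchanged. Both trees have one leaf for each pair of branches, with the same term, probability, and weight. So $\alpha$ is $w$-joinable with $\beta$.

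Hence, every admissible step is innermost or $w$-joinable with an innermost step, and any two innermost steps are $w$-joinable. ∎

## Appendix B: PAST and SAST

We use the standard ranking argument [1,3]. Suppose that a function $R$ from terms to $[0,\infty]$ satisfies

$$R(s)\ge1+\sum_jp_jR(s_j)\tag{1}$$

for every step $s\to\{p_j:s_j\}_j$ of an RST $\mathfrak T$ from $t$. Summing over the nodes up to any depth then gives $\operatorname{edl}(\mathfrak T)\le R(t)$. Also note that $\operatorname{edh}_i$ satisfies (1) for innermost steps.

**Proof of Theorem 10.** (a) Let $N(t)$ be the innermost result distribution of $t$. It has total mass $1$. Since we may evaluate $s$ first, determinacy gives

$$N(C[s])=\mathbb E\,N(C[U])\qquad\text{for }U\sim N(s).\tag{2}$$

Define $H$ with values in $[0,\infty]$ by $H(x)=0$ and

$$H(f(t_1,\dots,t_n))=\sum_mH(t_m)+\mathbb E\,\operatorname{edh}_i(f(U_1,\dots,U_n)),$$

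where the $U_m\sim N(t_m)$ are independent.

We have $H(t)\le\operatorname{edh}_i(t)$ by induction on $t$. Indeed, we can evaluate the arguments one after another and then the remaining term. In each phase we can choose a fully evaluated tree whose expected length approaches the supremum. By determinacy, these choices do not affect the distribution of the $U_m$. Moreover, $H(t)=\operatorname{edh}_i(t)$ if the proper subterms of $t$ are normal forms.

Next,

$$H(C[s])=H(s)+\mathbb E\,H(C[U])\qquad\text{for }U\sim N(s).\tag{3}$$

For the empty context, this holds since $H(U)=0$. For $C=f(\dots,C',\dots)$, it follows from the definition of $H$, the induction hypothesis for $C'$, and (2) for $C'$.

We show that $H$ satisfies (1) for every step $C[\ell\sigma]\to\{p_j:C[r_j\sigma]\}_j$. First, let $\tau$ be a normal substitution. By (OS), $\ell\tau$ is an innermost redex. Therefore,

$$H(\ell\tau)=\operatorname{edh}_i(\ell\tau)\ge1+\sum_jp_jH(r_j\tau)\qquad\text{and}\qquad N(\ell\tau)=\sum_jp_jN(r_j\tau).$$

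Together with (3), this yields

$$H(C[\ell\tau])\ge1+\sum_jp_jH(C[r_j\tau]).\tag{4}$$

Now choose the $x\tau\sim N(x\sigma)$ independently. For each of the linear terms $r\in\{\ell,r_1,\dots,r_k\}$, repeated use of (3) gives

$$H(C[r\sigma])=\sum_{x\text{ in }r}H(x\sigma)+\mathbb E\,H(C[r\tau]).$$

Every variable of $r_j$ occurs in $\ell$. So taking expectations in (4) proves (1). Hence $\operatorname{edh}_f(t)\le H(t)\le\operatorname{edh}_i(t)$, and the reverse inequality is trivial.

(b) Let $\mathcal S$ be iPAST. Suppose first that it is $w_1$-determinate. Then all fully evaluated innermost RSTs from $t$ have the same distribution of leaf depths, with total mass $1$. So they have the same finite expected length. Thus $\mathcal S$ is iSAST, and (a) applies.

Now let $\mathsf c$ have arity at least 2. If all innermost RSTs are finite, then there is no infinite path by Lemma 8. By König's Lemma, all RSTs are finite, so $\mathcal S$ is fPAST.

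Otherwise, let $\mathfrak T$ be an infinite innermost RST from some term $s$. Since $|\mathfrak T|=1$, it has infinitely many leaves. We show iSAST by an argument like the comparison of PAST and SAST in [9].

Assume that $\operatorname{edh}_i(t)=\infty$ for some $t$. Start with $\mathsf c(s,t,x,\dots,x)$ and follow $\mathfrak T$ in the first argument. At each leaf $v$, continue in the second argument with an innermost RST of expected length at least $1/p_v$. The resulting innermost RST has infinite expected length, which contradicts iPAST. So $\mathcal S$ is iSAST, and (a) applies. ∎

**Proof of Corollary 11.** We may assume iAST and have to show determinacy (cf. [4]). Take two fully evaluated innermost RSTs from $t$, with result distributions $N_0$ and $N_1$. Cut them at a depth where the normal forms have probability at least $1-\varepsilon$ in both trees. The two resulting distributions have a common reduct $\xi$.

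The probability of a normal form $u$ never decreases under $\twoheadrightarrow$. Hence $|\xi(u)-N_m(u)|\le\varepsilon$ for $m\in\{0,1\}$. As $\varepsilon>0$ is arbitrary, $N_0=N_1$. Now apply Thm. 10. ∎

**Proof of Theorem 12.**

*1 implies 2.* An orthogonal extension $\mathcal S'$ is a linear overlay system. Let it be iSAST. By Thm. 10, it suffices to show that it is determinate.

Fix one applicable rule for each innermost redex. Let $N(t)$ be the result distribution of leftmost-innermost evaluation with these rules. This strategy evaluates arguments from left to right before it rewrites at the root. So (2) holds by induction on $C$.

Let $s\to\{p_j:s_j\}_j$ be a root step at an innermost redex. We claim that

$$N(s)=\sum_jp_jN(s_j).\tag{5}$$

If the root of $s$ is fresh, only one rule applies and (5) is immediate. Otherwise, write $s=s'\tau$, where the $\Sigma$-term $s'$ has distinct new variables in place of the maximal subterms with fresh root. These subterms are normal forms. By left-linearity, the innermost $\mathcal S'$-RSTs from $s$ are exactly the $\tau$-instances of the innermost $\mathcal S$-RSTs from $s'$. So (5) follows from the determinacy of $\mathcal S$.

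By (2), equation (5) holds for all innermost steps. Thus, in any fully evaluated innermost RST from $t$, we have $N(t)=\sum_{v\in F_n}p_vN(t_v)$ for all $n$. By iAST, the right-hand side converges to the result distribution of that tree. So $\mathcal S'$ is determinate.

*2 implies 3.* This is trivial.

*3 implies 1.* Suppose that a term $s$ has fully evaluated innermost RSTs $\mathfrak T_0,\mathfrak T_1$ with result distributions $N_0\ne N_1$. Replace the variables of $s$ by distinct fresh constants, so that all results are ground.

Choose $u_0$ with $N_0(u_0)>N_1(u_0)$, and let $U_0=\{u_0\}$. Since $N_1$ has total mass $1$, there is a finite set $U_1$ of ground normal forms with $u_0\notin U_1$ and

$$\kappa:=N_0(U_0)+N_1(U_1)>1.$$

Choose $q$ with $1/\kappa<q<1$. With fresh symbols $\mathsf g,\mathsf f,\mathsf f_0,\mathsf f_1,\mathsf c,\bot$, add the following rules for $m\in\{0,1\}$ and $u\in U_m$:

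$$\mathsf g\to\mathsf f(s),\qquad \mathsf f(x)\to\{\tfrac12:\mathsf f_0(x),\ \tfrac12:\mathsf f_1(x)\},\qquad \mathsf f_m(u)\to\{q:\mathsf c(\mathsf g,\mathsf g),\ 1-q:\bot\}.$$

Since the terms $u$ are ground normal forms, this is an orthogonal extension.

The extension is not fAST. Rewrite $\mathsf g$ to $\mathsf f(s)$ and then to $\mathsf f_m(s)$. Evaluate $s$ according to $\mathfrak T_m$, and finally apply the $\mathsf f_m$-rule if possible. After almost surely finitely many steps, $\mathsf g$ has become $\mathsf c(\mathsf g,\mathsf g)$ with probability $q\kappa/2>\frac12$, and a normal form otherwise. Treat the occurrences of $\mathsf g$ one after another in this way. Their number performs a random walk with upward drift, so with positive probability it never reaches $0$.

It remains to show that the extension is iSAST. Cut a term $t$ at all fresh symbols, and fill the holes of the remaining pieces with distinct new variables. Call the resulting $\Sigma$-terms the *blocks* of $t$. Let $R(t)$ be the sum of $\operatorname{edh}_i(B)$, taken w.r.t. $\mathcal S$, over all blocks $B$, plus

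- $G$ for each $\mathsf g$,
- $2+qG$ for each $\mathsf f$,
- $1+2qG$ for each $\mathsf f_m$ that is the root of a reducible subterm.

Here $G=(3+R(s))/(1-q)$, which is well defined because $R(s)$ does not involve $G$. Since $\mathcal S$ is iSAST, $R$ is finite. We check (1) for all innermost steps.

No step increases the contribution of an $\mathsf f_m$ above the redex, since that subterm was already reducible. By linearity, a step with an old rule is an innermost step in one block, and all other blocks and fresh symbols are kept or erased. So (1) holds for these steps.

A step with a new rule leaves a fresh symbol at the redex position, so the blocks above it do not change. For the three kinds of new rules, (1) follows from

$$G=1+(2+qG+R(s)),\qquad 2+qG\ge1+\tfrac12(1+2qG),\qquad 1+2qG=1+q\cdot2G .$$

The middle case uses that for a normal form $u$, at most one of $\mathsf f_0(u)$ and $\mathsf f_1(u)$ is reducible. Hence the extension is iSAST but not fAST, so statement 3 fails. ∎

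## References

1. M. Avanzini, U. Dal Lago, A. Yamada. On probabilistic term rewriting. *Sci. Comput. Program.* 185, 2020.
2. F. Baader, T. Nipkow. *Term Rewriting and All That.* Cambridge University Press, 1998.
3. O. Bournez, F. Garnier. Proving positive almost-sure termination. *RTA*, 2005.
4. A. Díaz-Caro, G. Martínez. Confluence in probabilistic rewriting. *ENTCS* 338, 2018. arXiv:1708.03536.
5. C. Faggian. Probabilistic rewriting and asymptotic behaviour: on termination and unique normal forms. *LMCS* 18(2), 2022.
6. B. Gramlich. Abstract relations between restricted termination and confluence properties of rewrite systems. *Fundam. Inform.* 24, 1995.
7. J.-C. Kassing, F. Frohn, J. Giesl. From innermost to full almost-sure termination of probabilistic term rewriting. *FoSSaCS*, 2024. Full version: arXiv:2310.06121.
8. J.-C. Kassing, J. Giesl. Proving almost-sure innermost termination of probabilistic term rewriting using dependency pairs. *CADE*, 2023.
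9. J.-C. Kassing, J. Giesl. From innermost to full probabilistic term rewriting: almost-sure termination, complexity, and modularity. *LMCS* 21(4), 2025.
10. M. H. A. Newman. On theories with a combinatorial definition of "equivalence". *Ann. Math.* 43(2), 1942.
11. V. van Oostrom, Y. Toyama. Normalisation by random descent. *FSCD*, 2016.
12. J. van de Pol, H. Zantema. Generalized innermost rewriting. *RTA*, 2005.
13. M. Sakai, K. Okamoto, T. Sakabe. Innermost reductions find all normal forms on right-linear terminating overlay TRSs. *WRS*, 2003.
14. Y. Toyama. Counterexamples to termination for the direct sum of term rewriting systems. *Inf. Process. Lett.* 25(3), 1987.
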